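# Seven Samples Suffice: Analyzing Voluntary Model Sharing Under Unknown Noise

Claude

*Autonomous unpublished manuscript*

## Abstract

Suppose several agents measure the same quantity with instruments of unknown precision. They can pool their sample means, but the pooling weights must be estimated, and a badly weighted average is worse than the best agent's own mean. How many normal observations does each agent need before one pooled estimate can be guaranteed to beat every local mean? The inverse-variance rule of Graybill and Deal (1959) needs eleven. The best bound we know is ten, for two agents (Cohen and Sackrowitz 1974).

We treat this as a participation problem in a model-sharing game. We introduce a weighted mean whose weights are the winning probabilities in a random race, and we compute its mean squared error exactly. With seven or more observations per agent, every new member strictly lowers the error, for any number of agents and all noise levels. The pooled estimate therefore beats every local mean, and the grand coalition is the only stable partition.

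Seven is optimal among all weights computed from the sample variances. With five observations per agent, no estimator of any kind succeeds. We also settle a case left by Brown and Cohen (1974): a local mean can be strictly improved with the help of a partner who has only two observations.

## 1 Introduction

Consider a group of laboratories that measure the concentration of the same reference solution. Each takes a few readings and averages them. Some have better equipment than others, but nobody knows which. A coordinator proposes to publish one consensus value, giving more weight to laboratories whose readings agree closely with one another.

A laboratory with good equipment has reason to hesitate. A poor laboratory's readings may cluster by luck, and its inaccurate mean will then dominate the consensus. Since any laboratory might be the best one, the coordinator would like to promise that the consensus has no more error than *any* local mean, whatever the true noise levels are. When can this promise be kept?

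This is the oldest question about the *common mean problem* in statistics. It also fits the framework of Donahue and Kleinberg (2021a), who analyze federated learning by computing the exact error of an averaged model and using it as the cost in a hedonic game. In such a game, players are partitioned into coalitions, and each player's cost depends only on its own coalition.

- A coalition is *individually rational* if no member does better alone.
- A partition is *core stable* if no set of players would all do strictly better by forming their own coalition.
- A partition is *individually stable* if no player strictly gains by moving to another coalition whose members weakly welcome it, or by leaving to be alone (Bogomolnaia and Jackson 2002).

**The present work: Participation thresholds from exact errors.** Donahue and Kleinberg use weights that do not depend on the observed data, and they average errors over a population of players. We carry their approach to weights estimated from the data, with guarantees at every value of the unknown noise.

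Our first step is to design a rule whose error has an exact formula (Theorem 4.1). The formula shows that, once everyone has seven samples, the error strictly decreases whenever a player joins (Theorem 5.1). The error is also within a factor $(n-3)/(n-5)$ of what could be achieved with known variances, where $n$ is the smallest sample size.

We then prove lower bounds. For any number of players with $n$ samples each, an individually rational rule with weights computed from the sample variances exists **if and only if $n\ge7$**. Among completely arbitrary estimators, the threshold is six or seven (Corollary 5.5). We do not determine which.

Finally, we let each player use its own estimator. In that setting, local learning can be strictly improved as soon as a partner has two observations (Theorem 6.1).

### 1.1 Related works

**Beating every local mean.** Graybill and Deal (1959) studied weights inversely proportional to the estimated variances. Their rule beats both of two sample means exactly when $(n_i-3)(n_j-9)\ge16$ for both orderings of the pair (Khatri and Shah 1974; see Kubokawa 1987b). For equal sizes this means $n\ge11$. Norwood and Hinkelmann (1977) treated several populations. Shinozaki (1978) allowed constant multipliers in the weights and also compared subcollections of populations. For equal sizes, both again need eleven. Cohen and Sackrowitz (1974) reached ten for two populations with a different weight function. We know of no smaller bound, and of no earlier lower bound covering all weight functions.

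**Beating one local mean.** Brown and Cohen (1974) improve on the first sample mean when $n_1\ge2$ and $n_2\ge3$, and show that their estimator fails for $n_2=2$. Kubokawa (1987a) constructs admissible improvements. We know of no earlier improvement for $n_2=2$.

**Model-sharing games.** Donahue and Kleinberg (2021a) find sample-size thresholds for stability when the players' true means differ. Their later papers study social cost (2021b) and fairness (2023). None of these considers weights estimated from sample variances.

## 2 Motivating example

Take three players $a,b,c$ with seven samples each. Their local means have variances $\tau_a=1$, $\tau_b=2$ and $\tau_c$, although the players do not know this. Let $S_i$ be player $i$'s estimate of its variance, up to a common constant.

Suppose $a$ and $c$ use the Graybill–Deal rule, so that $c$ receives weight $S_a/(S_a+S_c)$. Then $S_a/S_c=F/\tau_c$, where $\mathbb EF=3/2$ and $\mathbb EF^2=6$. As $\tau_c\to\infty$, the error is
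$$1+\frac{\mathbb EF^2-2\,\mathbb EF}{\tau_c}+o(1/\tau_c)=1+\frac3{\tau_c}+o(1/\tau_c).$$
Player $a$ would rather be alone.

Now give each player a ticket drawn uniformly from $[0,S_i]$, and let its weight be the probability that it holds the lowest ticket. With two players, the one that looks noisier receives weight $S_{\min}/(2S_{\max})$. Table 1 gives the resulting errors, computed from Corollary 4.3. Every enlargement of a coalition helps all of its members.

| Coalition structure | $err_a$ | $err_b$ | $err_c$ |
|---|---|---|---|
| $\{a\},\{b\},\{c\}$ | 1 | 2 | 10 |
| $\{a\},\{b,c\}$ | 1 | 1.898 | 1.898 |
| $\{a,c\},\{b\}$ | 0.984 | 2 | 0.984 |
| $\{a,b\},\{c\}$ | 0.815 | 0.815 | 10 |
| $\{a,b,c\}$ | 0.795 | 0.795 | 0.795 |

*Table 1: Errors under the ticket rule with seven samples each and $\tau_c=10$.*

## 3 Model and assumptions

### 3.1 Model and technical assumptions

There are $M\ge2$ players. Player $i$ has $n_i\ge2$ observations $Y_{i1},\dots,Y_{in_i}$ from $N(\mu,\sigma_i^2)$, and all observations are independent. The mean $\mu$ and the variances $\sigma_i^2>0$ are unknown. Write
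$$X_i=\frac1{n_i}\sum_\ell Y_{i\ell},\qquad S_i=\frac1{2n_i}\sum_\ell(Y_{i\ell}-X_i)^2,\qquad \tau_i=\frac{\sigma_i^2}{n_i},\qquad\lambda_i=\frac1{\tau_i}.$$
We use $G_a$ for a gamma variable with shape $a$ and unit scale. Then $X_i\sim N(\mu,\tau_i)$ and $S_i\sim\tau_iG_{a_i}$ with $a_i=(n_i-1)/2$, and these $2M$ variables are independent.

The error of an estimator $\hat\mu$ is $\mathbb E(\hat\mu-\mu)^2$. Local learning gives player $i$ error $\tau_i$. An estimator is *individually rational* if its error is at most $\min_i\tau_i$ for all values of the parameters.

A *variance-weighted rule* has the form $\sum_iw_i(S)X_i$. The weights are arbitrary measurable real functions of $S=(S_1,\dots,S_M)$ that sum to one. Conditioning on $S$ shows that the error is
$$\sum_i\tau_i\,\mathbb E\,w_i(S)^2.\tag{1}$$

**The race rule.** Suppose every $n_i\ge6$, and put $b_i=(n_i-3)/4$, so that $a_i=2b_i+1$. Given $S$, player $i$ draws an independent ticket with survival function
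$$\bar F_i(x)=(1-x/S_i)_+^{b_i},\qquad x\ge0,$$
and density $f_i=-\bar F_i'$. In a coalition $C$, player $j$'s weight is its probability of holding the lowest ticket:
$$w_j=\int_0^\infty f_j(x)\prod_{i\in C\setminus\{j\}}\bar F_i(x)\,dx.$$
The weights are deterministic functions of $S$, so no tickets need to be drawn. The estimator is unbiased. For $n_i=7$ the tickets are uniform, as in Section 2. We write $err(C)$ for the error of this rule and $\Lambda=\sum_{i\in C}\lambda_i$.

### 3.2 Normative assumptions

We assume that players report honestly and care only about squared error. We also assume that they share one true mean, which isolates the cost of not knowing the noise. If a laboratory has a systematic bias, our guarantees do not apply.

## 4 Expected error results

Proofs for this section are in Appendix B.

**Theorem 4.1.** *Suppose $n_i\ge6$ for all $i\in C$. Let $T_i$ be independent random variables with densities proportional to $(1+t^2)^{-b_i-1}$. Then*
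$$err(C)=\mathbb E\left[\frac{\sum_{i\in C}\lambda_i(1+T_i^2)}{\Lambda^2+\big(\sum_{i\in C}\lambda_iT_i\big)^2}\right].$$

If the variances were known, the best weighted mean would have error $1/\Lambda$. The race rule stays close to this benchmark.

**Corollary 4.2.** *If $n=\min_{i\in C}n_i\ge6$, then*
$$\frac1\Lambda\le err(C)\le\frac{n-3}{n-5}\cdot\frac1\Lambda.$$

**Corollary 4.3.** *If every player in $C$ has seven samples, then*
$$err(C)=\frac2\Lambda\sum_{k=1}^{|C|}\frac{k!\,e_k(\lambda)}{(2\Lambda)^k},$$
*where $e_k$ is the $k$th elementary symmetric polynomial in $(\lambda_i)_{i\in C}$.*

The same results apply to linear regression. Suppose the players share a coefficient vector in $\mathbb R^D$ and have normal noise and fixed full-rank designs $A_i$. At a test point $x\ne0$, let $X_i$ be player $i$'s least-squares prediction. Let $S_i$ be its residual sum of squares multiplied by $\frac12x^T(A_i^TA_i)^{-1}x$. These variables have the distributions of Section 3, with $n_i-D+1$ in place of $n_i$. So the results of this section and of Section 5.1 hold at every test point, with "seven samples" read as $D+6$ samples.

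## 5 Uniform federation: coalition formation

In this section, all members of a coalition use one estimate. The theorems are proved in Appendix C.

### 5.1 All players have at least seven samples

**Theorem 5.1.** *Suppose $n_i\ge7$ for all $i$. Under the race rule, $err(C)$ is strictly decreasing in $\lambda_j$ for each $j\in C$. Moreover, for all values of the parameters,*
$$\emptyset\ne C\subsetneq C'\quad\Longrightarrow\quad err(C')<err(C).$$

**Corollary 5.2.** *If $n_i\ge7$ for all $i$, the race rule on all $M$ players has error strictly below $\min_i\tau_i$. The grand coalition is the only core stable partition and the only individually stable partition.*

*Proof.* A singleton $\{i\}$ has error $\tau_i$, so the first claim follows from Theorem 5.1. The grand coalition is every player's unique favorite. It is therefore stable in both senses, and it blocks every other partition. In any other partition, choose a coalition of least error. Every outsider strictly gains by joining it, and so do its members. ∎

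### 5.2 Some players have fewer samples

**Theorem 5.3.** *There is no individually rational variance-weighted rule if some player has at most five samples, or if two players have at most six samples each.*

The next bound covers every estimator, including biased and nonlinear ones.

**Theorem 5.4.** *There is no individually rational estimator if two distinct players satisfy $(n_i-1)(n_j-1)<16$ or $n_i=n_j=5$.*

**Corollary 5.5.** *Suppose $M\ge2$ players have $n$ samples each. An individually rational variance-weighted rule exists if and only if $n\ge7$. If $n\le5$, no individually rational estimator of any kind exists.*

*Proof.* Combine Corollary 5.2 with Theorems 5.3 and 5.4. ∎

## 6 Personalized federation

Now suppose player 1 may use an estimator designed only for itself. The following result covers the case $n_2=2$ left by Brown and Cohen (1974). It is proved in Appendix D.

**Theorem 6.1.** *Let $n_1,n_2\ge2$ and $K=e^{34}$. For all values of the parameters, the estimator*
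$$\hat\mu_1=X_1-\frac1{n_1+1}\cdot\frac{S_1X_1}{X_1^2+S_1+K(Y_{21}^2+Y_{22}^2)}$$
*has error strictly below $\tau_1$. Hence the local mean is inadmissible for all such sample sizes.*

This estimator is biased. We have not optimized $K$, and the gain is too small for practical use. The theorem shows that even a partner with two samples has something to offer at every value of the parameters.

## 7 Conclusions and future directions

An exact error formula reduced the question of when pooling is safe to the sign of a derivative. For equal sample sizes and weights computed from the sample variances, the answer is seven samples per player, however many players there are.

Two boundary cases remain open. With six samples each, an individually rational estimator might exist if it also uses the differences between the local means. Among variance-weighted rules, the only profiles we leave undecided are those where exactly one player has six samples and all others have at least seven. It would also be useful to combine estimated weights with the unequal means of the original model-sharing game.

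## A Relationship to other approaches

**Other races.** It is standard that exponential clocks win with probabilities proportional to their rates. The Graybill–Deal rule is therefore a race with exponential tickets.

With exponent $(n_i-3)/2$, our tickets would be unconditionally exponential with mean $\tau_i$, and the weights would be unbiased for $\lambda_i/\Lambda$. To our recollection, this unbiased weight is the starting point of Cohen and Sackrowitz (1974) for two players. We use half that exponent, which makes the *second* moments of the weights computable.

**Standard tools.** Lemma C.1 is a version of the Hunt–Stein invariance argument. The lower bounds use Bayes risks, and Theorem 5.4 uses a two-point prior in the style of Le Cam. The estimator in Theorem 6.1 shrinks toward the origin, following Stein (1956).

## B Expected error proofs

### Proof of Theorem 4.1

First consider one player with $\lambda=1$ and $b>1/2$. Then $S$ has density $y^{2b}e^{-y}/\Gamma(2b+1)$. Define
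$$h(y)=y^be^{-y/2},\qquad g(y)=b\,y^{b-1}e^{-y/2}\qquad(y>0),$$
and set both to zero for $y\le0$. Both are square integrable, and $\int h^2=\Gamma(2b+1)$.

We have $\bar F(x)=S^{-b}(S-x)_+^b$. In a product of two such terms, the factor $S^{-2b}$ cancels the power in the gamma density. The same happens for $f$. So for $x,x'\ge0$,
$$\mathbb E[\bar F(x)\bar F(x')]=\frac{e^{-(x+x')/2}}{\Gamma(2b+1)}\int h(y-x)h(y-x')\,dy,$$
$$\mathbb E[f(x)f(x')]=\frac{e^{-(x+x')/2}}{\Gamma(2b+1)}\int g(y-x)g(y-x')\,dy.$$
The Fourier transforms are
$$\hat h(\xi)=\Gamma(b+1)(\tfrac12+\mathrm i\xi)^{-b-1},\qquad\hat g(\xi)=(\tfrac12+\mathrm i\xi)\,\hat h(\xi).$$
By Plancherel's theorem, $|\hat h|^2/(2\pi\Gamma(2b+1))$ is a probability density. It is proportional to $(1+4\xi^2)^{-b-1}$, so it is the density of $T/2$.

Put $z=1+\mathrm iT$. Apply Plancherel's theorem to the two integrals above, and then rescale to general $\lambda$. This gives
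$$\mathbb E[\bar F(x)\bar F(x')]=\mathbb E\,e^{-\lambda(xz+x'\bar z)/2},\qquad\mathbb E[f(x)f(x')]=\frac{\lambda^2}4\,\mathbb E\big[|z|^2e^{-\lambda(xz+x'\bar z)/2}\big].$$

Now let $z_i=1+\mathrm iT_i$ and $\zeta=\sum_{i\in C}\lambda_iz_i$. Write $w_j^2$ as a double integral. Independence across players gives
$$\tau_j\,\mathbb Ew_j^2=\frac{\lambda_j}4\int_0^\infty\!\!\int_0^\infty\mathbb E\big[|z_j|^2e^{-(x\zeta+x'\bar\zeta)/2}\big]\,dx\,dx'=\mathbb E\,\frac{\lambda_j|z_j|^2}{|\zeta|^2}.$$
Fubini's theorem applies because $\operatorname{Re}\zeta=\Lambda>0$ and $\mathbb ET_j^2<\infty$. Summing over $j$ and using (1) proves the theorem. ∎

### An integral form of the error

Define $m_i(v)=\mathbb E\cos(vT_i)$ and $k_i(v)=\mathbb E[(1+T_i^2)\cos(vT_i)]$.

**Lemma B.1.** *For $b_i>1/2$,*
$$m_i(v)=\mathbb E\,e^{-v^2/(4G_{b_i+1/2})},\qquad k_i(v)=\frac{2b_i}{2b_i-1}\,\mathbb E\,e^{-v^2/(4G_{b_i-1/2})}.$$
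*Both functions are positive and decreasing on $(0,\infty)$, and $vm_i'(v)$ and $vk_i'(v)$ are bounded. If $b_i\ge1$, then $k_i(v)<2m_i(v)$ for $v>0$.*

*Proof.* Let $T$ be conditionally $N(0,1/(2G_c))$ given $G_c$. Its density is proportional to $(1+t^2)^{-c-1/2}$, and its characteristic function is $\mathbb E\,e^{-v^2/(4G_c)}$.

Taking $c=b_i+1/2$ gives the formula for $m_i$ and shows that $\mathbb ET_i^2=1/(2b_i-1)$. Multiplying the density by $1+t^2$ lowers $c$ by one and gives total mass $2b_i/(2b_i-1)$. This proves the formula for $k_i$.

The derivative bounds follow because $se^{-s}$ is bounded for $s\ge0$. For the last claim, $2b_i/(2b_i-1)\le2$, and $G_{b_i-1/2}$ is strictly stochastically smaller than $G_{b_i+1/2}$. ∎

Write $Q=\sum_i\lambda_i(1+T_i^2)$ and $Z=\sum_i\lambda_iT_i$, with sums over $C$. The Cauchy–Schwarz inequality gives
$$\Lambda Q\ge\Lambda^2+Z^2.\tag2$$
By independence and symmetry of the $T_i$,
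$$P(u):=\mathbb E\cos(uZ)=\prod_im_i(\lambda_iu),$$
$$N(u):=\mathbb E[Q\cos(uZ)]=\sum_\ell\lambda_\ell k_\ell(\lambda_\ell u)\prod_{i\ne\ell}m_i(\lambda_iu).$$
We will use two elementary integrals:
$$\int_0^\infty e^{-\Lambda u}\cos(uZ)\,du=\frac\Lambda{\Lambda^2+Z^2},\qquad\int_0^\infty(1+\Lambda u)e^{-\Lambda u}\cos(uZ)\,du=\frac{2\Lambda^3}{(\Lambda^2+Z^2)^2}.\tag3$$
The first turns Theorem 4.1 into
$$err(C)=\frac1\Lambda\int_0^\infty e^{-\Lambda u}N(u)\,du.\tag4$$

### Proof of Corollary 4.2

The lower bound follows from (2). For the upper bound, $err(C)\le\mathbb EQ/\Lambda^2$ and $1+\mathbb ET_i^2=(n_i-3)/(n_i-5)$. ∎

### Proof of Corollary 4.3

For $b_i=1$ and $v\ge0$, we have $m_i(v)=(1+v)e^{-v}$ and $k_i(v)=2e^{-v}$. Hence $N(u)=2e^{-\Lambda u}\sum_kk\,e_k(\lambda)u^{k-1}$. Substitute this into (4). ∎

## C Supporting proofs for uniform federation

### Proof of Theorem 5.1

Fix $j\in C$. By Lemma B.1, we may differentiate (4) under the integral at any $\lambda_j>0$:
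$$\frac{\partial\,err(C)}{\partial\lambda_j}=\frac1\Lambda\int_0^\infty e^{-\Lambda u}\frac{\partial N}{\partial\lambda_j}\,du-\frac1{\Lambda^2}\int_0^\infty(1+\Lambda u)e^{-\Lambda u}N\,du.\tag5$$

Consider the first term. All the $m_i$ and $k_i$ are positive and decreasing, so the parts of $\partial N/\partial\lambda_j$ involving $m_j'$ or $k_j'$ are nonpositive. Since $n_j\ge7$ means $b_j\ge1$, for $u>0$ we get
$$\frac{\partial N}{\partial\lambda_j}\le k_j(\lambda_ju)\prod_{i\ne j}m_i(\lambda_iu)<2P(u).$$
By (3), the first term of (5) is strictly less than $\mathbb E[2/(\Lambda^2+Z^2)]$.

By (3) and (2), the term subtracted in (5) equals
$$\mathbb E\,\frac{2\Lambda Q}{(\Lambda^2+Z^2)^2}\ge\mathbb E\,\frac2{\Lambda^2+Z^2}.$$
So the derivative is negative.

If $|C|\ge2$, dominated convergence in Theorem 4.1 shows that $err(C)\to err(C\setminus\{j\})$ as $\lambda_j\downarrow0$. Thus $err(C)<err(C\setminus\{j\})$. Adding players one at a time finishes the proof. ∎

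### Reduction to two players

For $\rho>0$, put $\theta=\rho/(1+\rho)$. Let $\mathbb E_\rho$ denote expectation when $r=\rho\,G_{a}/G_{a'}$, with independent gamma variables.

**Lemma C.1.** *Suppose an individually rational variance-weighted rule exists. Then for any $a\ge a_1$ and $a'\ge a_2$, there is a measurable $\phi:(0,\infty)\to[0,1]$ such that*
$$\mathbb E_\rho(\phi(r)-\theta)^2\le\min(\theta,1-\theta)^2\qquad\text{for all }\rho>0.\tag6$$

*Proof.* For measurable $\phi:(0,\infty)^2\to[0,1]$, define
$$R_\tau(\phi)=\tau_1\mathbb E(1-\phi(S_1,S_2))^2+\tau_2\mathbb E\,\phi(S_1,S_2)^2.$$
This functional is convex and weak\* lower semicontinuous on $L^\infty$. Hence the set $\mathcal F$ of functions satisfying $R_\tau(\phi)\le\min(\tau_1,\tau_2)$ for all $\tau_1,\tau_2$ is convex and weak\* compact.

*The set $\mathcal F$ is nonempty.* Let $w$ be the given rule, and set $\tau_i=L$ for all $i\ge3$. By (1), $\mathbb Ew_i^2\le\tau_1/L$ for these players. So $1-w_1-w_2\to0$ in $L^2$ as $L\to\infty$, for each fixed $\tau_1,\tau_2$.

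Clip $w_2$ to $[0,1]$ and average it over $S_3,\dots,S_M$. The result is a function $\phi_L(S_1,S_2)$ that does not depend on $\tau_1,\tau_2$. Clipping and averaging do not increase either of the two second moments in $R_\tau$. Therefore $\limsup_LR_\tau(\phi_L)\le\min(\tau_1,\tau_2)$, and any weak\* cluster point lies in $\mathcal F$.

*The set $\mathcal F$ has a scale-invariant member.* The Markov–Kakutani theorem states that commuting continuous affine self-maps of a nonempty compact convex set have a common fixed point. Apply it to the maps $\phi\mapsto\phi(c\,\cdot)$ for $c>0$. By Fubini's theorem, the fixed point is almost everywhere a function of $r=S_1/S_2$.

With $\rho=\tau_1/\tau_2$, we have
$$\frac{R_\tau(\phi)}{\tau_1+\tau_2}=\theta(1-\theta)+\mathbb E_\rho(\phi-\theta)^2.$$
This gives (6) for $(a,a')=(a_1,a_2)$.

*Larger shapes.* Multiplying $G_a$ by an independent $\mathrm{Beta}(a_1,a-a_1)$ variable produces $G_{a_1}$, and the second player can be treated in the same way. Average $\phi$ over these multipliers and apply Jensen's inequality. ∎

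The density of $r$ is
$$p_\rho(r)=c\,\rho^{a'}r^{a-1}(\rho+r)^{-a-a'},\qquad c=1/B(a,a').$$

### Proof of Theorem 5.3

**Case 1: one player has at most five samples.** Call it player 2. Apply Lemma C.1 with $a'=2$ and $a\ge1$.

Condition (6) gives $\mathbb E_\rho\phi^2\le2\rho\,\mathbb E_\rho\phi$, and hence $\mathbb E_\rho\phi^2\le4\rho^2$. By monotone convergence, as $\rho\downarrow0$,
$$\rho^{-2}\,\mathbb E_\rho\phi^2\ \uparrow\ c\int_0^\infty\phi^2r^{-3}\,dr=:I\le4.$$
Also,
$$\rho^{-1}\,\mathbb E_\rho\phi\le c\int_0^\infty\big(\phi\,r^{-3/2}\big)\frac{\rho\,r^{3/2}}{(\rho+r)^3}\,dr.$$
The first factor in the integrand is in $L^2(dr)$. The second has a finite $L^2$ norm that does not depend on $\rho$, and its $L^2$ mass concentrates at zero as $\rho\downarrow0$. So the right side tends to zero.

It follows that $I=0$, so $\phi=0$ almost everywhere. This violates (6) for $\theta>1/2$.

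**Case 2: two players have at most six samples.** Apply Lemma C.1 with $a=a'=5/2$, so that $c=128/(3\pi)$. We will integrate (6) against
$$\Pi(d\rho)=(1+\rho)(1-\rho)^2\rho^{-5/2}\,d\rho.$$
This measure is invariant under $\rho\mapsto1/\rho$. The right side of (6) therefore integrates to
$$2\int_0^1\rho^{-1/2}\frac{(1-\rho)^2}{1+\rho}\,d\rho=4\pi-\frac{32}3.\tag7$$

To bound the left side, define
$$A_0(r)=\int p_\rho(r)\,d\Pi,\qquad A_1(r)=\int\theta\,p_\rho(r)\,d\Pi,\qquad A_2(r)=\int\theta(1-\theta)\,p_\rho(r)\,d\Pi.$$
For $j=0,1,2,3$, the integral $\int_0^\infty\rho^j(\rho+r)^{-5}d\rho$ equals $r^{j-4}/12$ times $3,1,1,3$ respectively. With $\kappa=c/12=32/(9\pi)$, this gives
$$A_0=\kappa r^{-5/2}(1+r)(3-4r+3r^2),\qquad A_1=\kappa r^{-3/2}(1-2r+3r^2),$$
and $A_0-A_1=\kappa r^{-5/2}(3-2r+r^2)$. Next,
$$\theta(1-\theta)\,d\Pi=\Big(\rho^{-3/2}+\rho^{-1/2}-\frac{4\rho^{-1/2}}{1+\rho}\Big)d\rho.$$
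So $A_2=\kappa(r^{-3/2}+r^{-1/2})-\psi(r)$, where
$$\psi(r)=\int_0^\infty p_\rho(r)\,\frac{4\rho^{-1/2}}{1+\rho}\,d\rho,\qquad\int_0^\infty\psi(r)\,dr=4\pi.$$

For each $r$, minimize over the value of $\phi(r)$. Writing $s=r+1/r$, we get
$$\int(\phi(r)-\theta)^2p_\rho(r)\,d\Pi\ \ge\ \frac{A_1(A_0-A_1)}{A_0}-A_2=\psi(r)+\frac{\kappa r^{-1/2}}{1+r}\left[\frac{3s^2-8s+8}{3s-4}-(s+2)\right].$$
The bracket equals $-\frac{10}3+\frac{8}{3(3s-4)}$.

Substitute $v=r^{1/2}-r^{-1/2}$. Then $r^{-1/2}dr/(1+r)=2\,dv/(v^2+4)$ and $3s-4=3v^2+2$. We have
$$\int_{\mathbb R}\frac{2\,dv}{v^2+4}=\pi,\qquad\int_{\mathbb R}\frac{2\,dv}{(v^2+4)(3v^2+2)}=\frac{\pi(\sqrt6-1)}{10}.$$
By Tonelli's theorem, the left side of (6) integrates to at least
$$4\pi+\frac{32}9\Big(-\frac{10}3+\frac{4(\sqrt6-1)}{15}\Big)=4\pi-\frac{32}3+\frac{32}{135}\,(4\sqrt6-9).$$
Since $4\sqrt6>9$, this exceeds (7), which is a contradiction. ∎

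### Proof of Theorem 5.4

Call the two players 1 and 2, and fix $\epsilon,\eta\in(0,1/2)$. Consider the hypotheses
$$H_0:(\tau_1,\tau_2)=(\epsilon,1-\epsilon),\qquad H_1:(\tau_1,\tau_2)=(1-\eta,\eta).$$
Give them prior probabilities $q_0=c_0\epsilon^{-2}$ and $q_1=c_0\eta^{-2}$, where $c_0$ normalizes. Independently, let $\mu\sim N(0,L)$, and give every other player $\tau_i=L>1$.

Given the other players' data, $\mu$ is normal with variance $L'=L/(M-1)$. After a translation, the Bayes risk is that of the two-player problem with prior $\mu\sim N(0,L')$.

Put $D=X_2-X_1$, $U_0=X_1+\epsilon D$ and $U_1=X_1+(1-\eta)D$. Under $H_h$ and given $\mu$, the variables $D\sim N(0,1)$ and $U_h\sim N(\mu,v_h)$ are independent, where $v_0=\epsilon(1-\epsilon)$ and $v_1=\eta(1-\eta)$. Let $\gamma_h=L'/(L'+v_h)$, and let $\omega$ be the posterior probability of $H_0$. The Bayes risk is
$$q_0\gamma_0v_0+q_1\gamma_1v_1+\mathbb E\big[\omega(1-\omega)(\gamma_0U_0-\gamma_1U_1)^2\big].$$

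Write $\mu=\sqrt{L'}\,\xi$ with $\xi$ standard normal, and let $L\to\infty$ with the noise variables fixed. Then $\gamma_0U_0-\gamma_1U_1\to-(1-\epsilon-\eta)D$. The ratio of the two marginal densities of $(X_1,X_2)$ tends to one. Hence $\omega\to q_0g_0/(q_0g_0+q_1g_1)$, where $g_h$ is the density of $(S_1,S_2)$ under $H_h$. By Fatou's lemma, the lower limit of the Bayes risk is at least
$$q_0v_0+q_1v_1+(1-\epsilon-\eta)^2\int\frac{q_0g_0\,q_1g_1}{q_0g_0+q_1g_1}.$$

An individually rational estimator has average error at most $q_0\epsilon+q_1\eta=q_0v_0+q_1v_1+2c_0$. Since $xy/(x+y)\ge\frac12\min(x,y)$, its existence implies
$$(1-\epsilon-\eta)^2\int\min(\epsilon^{-2}g_0,\ \eta^{-2}g_1)\le4.\tag8$$

**Case 1: $n_1=n_2=5$.** Take $\epsilon=\eta=1/20$. Then $g_0<g_1$ exactly where $S_1>S_2$, so
$$\int\min(g_0,g_1)=2\Pr(\mathrm{Beta}(2,2)<\epsilon)=2(3\epsilon^2-2\epsilon^3).$$
The left side of (8) is $0.81\cdot5.8>4$, a contradiction.

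**Case 2: $(n_1-1)(n_2-1)<16$.** Here $a_1a_2<4$. Choose $\beta$ with $a_1/2<\beta<2/a_2$, and set $\eta=\epsilon^\beta$. On the box $(0,\epsilon)\times(0,\eta)$, the exponential factors in both densities are bounded below by a positive constant. The integral in (8) is therefore at least a positive constant times
$$\min(\epsilon^{-2}\eta^{a_2},\ \eta^{-2}\epsilon^{a_1})=\min(\epsilon^{\beta a_2-2},\ \epsilon^{a_1-2\beta}).$$
This tends to infinity as $\epsilon\downarrow0$, again contradicting (8). ∎

## D Supporting proofs for personalized federation

Write $X=X_1$, $S=S_1$, $\tau=\tau_1$ and $\sigma=\sigma_2$. For $u>0$, put $q=X^2+u+K(Y_{21}^2+Y_{22}^2)$ and
$$J_1(u)=\mathbb E\frac{(X-\mu)X}q,\qquad J_2(u)=\mathbb E\frac{X^2}{q^2}.$$

**Lemma D.1.** *For $K=e^{34}$ and all parameters, $J_1(u)\ge\frac25\min(\tau,u)\,J_2(u)$.*

*Proof.* For $t>0$, define $\gamma=(1+2t\tau)^{-1}$, $r=t\gamma\mu^2$ and
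$$\Psi(t)=\mathbb E\,e^{-tK(Y_{21}^2+Y_{22}^2)}=\frac1{1+2Kt\sigma^2}\exp\Big(-\frac{2Kt\mu^2}{1+2Kt\sigma^2}\Big).$$
We have $\mathbb Ee^{-tX^2}=\gamma^{1/2}e^{-r}$. Tilting the law of $X$ by $e^{-tX^2}$ gives $N(\gamma\mu,\gamma\tau)$.

Set $\Omega(t)=\gamma^{3/2}e^{-r}e^{-tu}\Psi(t)$. From $q^{-1}=\int_0^\infty e^{-tq}dt$ and $q^{-2}=\int_0^\infty te^{-tq}dt$, we obtain
$$J_1=\tau\int\Omega\,(1-2r)\,dt,\qquad J_2=\int\Omega\,(t\tau+r)\,dt.$$
The function $\Omega$ is $e^{-tu}$ times a decreasing function, so $\int\Omega t\,dt\le u^{-1}\int\Omega\,dt$. We will show that
$$\int\Omega r\,dt\le\frac14\int\Omega\,dt.\tag9$$
Given (9), we have $J_1\ge\frac\tau2\int\Omega$ and $J_2\le(\frac\tau u+\frac14)\int\Omega$, and the lemma follows.

Inequality (9) is immediate if $r\le1/8$ for all $t$. Otherwise $\mu\ne0$, and $r$ increases strictly from zero past $1/8$. Since $dr/r=\gamma\,dt/t$,
$$\Omega\,dt=\Theta(t)\,e^{-r}\frac{dr}r,\qquad\Theta(t)=t\Psi(t)\,\gamma^{1/2}e^{-tu}.$$

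We claim that $\Theta(t)\le2\Theta(t')$ whenever $t\ge t'\ge t_0:=1/(2K\mu^2)$. To see this, put $\alpha=\mu^2/\sigma^2$ and $y=2Kt\sigma^2/(1+2Kt\sigma^2)$, and define $y'$ from $t'$ in the same way. Then $t\Psi(t)$ is a constant multiple of $ye^{-\alpha y}$, and $1>y\ge y'\ge1/(1+\alpha)$. Hence
$$y/y'\le1+(1+\alpha)(y-y')\le2e^{\alpha(y-y')}.$$
The remaining factor $\gamma^{1/2}e^{-tu}$ is decreasing, which proves the claim.

Let $\Theta_*$ be the value of $\Theta$ at $r=1/8$. Since $r\le t\mu^2$, the claim applies wherever $r\ge1/(2K)$. Therefore
$$\int_{r>1/8}\Omega r\,dt\le2\Theta_*e^{-1/8},$$
$$\int\Omega\,dt\ge\frac{\Theta_*}2e^{-1/8}\int_{1/(2K)}^{1/8}\frac{dr}r=\frac{\Theta_*}2e^{-1/8}\ln\frac K4.$$
As $\ln(K/4)>32$, the region $r>1/8$ contributes at most $\frac18\int\Omega$ to the left side of (9). The region $r\le1/8$ also contributes at most $\frac18\int\Omega$. This proves (9). ∎

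### Proof of Theorem 6.1

Let $a=a_1$ and $\epsilon=1/(n_1+1)=1/(2a+2)$. The variable $S$ is independent of $(X,Y_{21},Y_{22})$. By Lemma D.1,
$$\mathbb E(\hat\mu_1-\mu)^2-\tau=\mathbb E\big[-2\epsilon SJ_1(S)+\epsilon^2S^2J_2(S)\big]\le\epsilon\,\mathbb E\big[J_2(S)\,B(S)\big],$$
where $B(u)=\epsilon u^2-\frac45u\min(\tau,u)$.

The function $B$ is negative below $u_0=4\tau/(5\epsilon)$ and positive above it. The function $J_2$ is positive and decreasing. So the right side is at most $\epsilon J_2(u_0)\,\mathbb EB(S)$.

Finally, $\mathbb E[G_a\min(1,G_a)]=a\,\mathbb E\min(1,G_{a+1})\ge a(1-e^{-1})$. Thus
$$\mathbb EB(S)\le\tau^2\Big(\epsilon a(a+1)-\frac45a(1-e^{-1})\Big)=\tau^2a\Big(\frac12-\frac45(1-e^{-1})\Big)<0.\qquad∎$$
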